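\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\<{\langle}\def\>{\rangle}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}\def\Q{\mathbf{Q}}
\def\L{\mathcal{L}}\def\D{\mathcal{D}}\def\F{\mathcal{F}}

\begin{document}

\centerline{\Large\bf Superprocesses with Dependent Spatial Motion:}
\medskip
\centerline{\Large\bf A Short Construction by Mass Splitting}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dawson, Li and Wang (2001) that the martingale problem for the superprocess with dependent spatial motion determines a diffusion in $M(\R)$ for every bounded non-negative Borel branching density. The process is obtained in a single limit from continuous systems of weighted particles, which are cut in half at deterministic times. Uniqueness and the strong Markov property come from the forward equations of the moment measures, which are solved with the help of Jensen's inequality. The spatial motion may be degenerate, and only textbook stochastic calculus is used.
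\end{abstract}

\section{Introduction}

Let $M(\R)$ be the set of finite Borel measures on the line, with the weak topology. The integral of $f$ against $\mu$ is written $\<f,\mu\>$. The symbols $B(\R^m)$, $C(\R^m)$ and $C^2(\R^m)$ stand for the bounded functions that are, respectively, Borel, continuous, and twice continuously differentiable with bounded derivatives. For a function $F$ on $M(\R)$, let $\delta F(\mu)/\delta\mu(x)$ be the right derivative of $r\mapsto F(\mu+r\delta_x)$ at zero.

Fix a Lipschitz function $c\in C(\R)$ and a square-integrable function $h\in C(\R)$. Put
\[
\rho(x)=\int_\R h(y-x)h(y)\,dy,\qquad a(x)=c(x)^2+\rho(0),
\]
and assume $\rho\in C^2(\R)$. Particles move according to
\begin{equation}\label{sde}
dx_i(t)=c(x_i(t))\,dB_i(t)+\int_\R h(y-x_i(t))\,W(dy,dt),
\end{equation}
where the Brownian motions $B_i$ and the space-time white noise $W$ are independent. The joint motion of $m$ particles has generator
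\[
G^m=\frac12\sum_{i}a(x_i)\frac{\partial^2}{\partial x_i^2}
+\frac12\sum_{i\ne j}\rho(x_i-x_j)\frac{\partial^2}{\partial x_i\partial x_j}.
\]
The {\it superprocess with dependent spatial motion} (SDSM) with branching density $\sigma\in B(\R)^+$ is associated with the operator
\begin{align*}
\L F(\mu)={}&\frac12\int_\R\Big[a(x)\frac{d^2}{dx^2}\frac{\delta F(\mu)}{\delta\mu(x)}
+\sigma(x)\frac{\delta^2F(\mu)}{\delta\mu(x)^2}\Big]\mu(dx)\\
&+\frac12\int_{\R^2}\rho(x-y)\frac{\partial^2}{\partial x\partial y}
\frac{\delta^2F(\mu)}{\delta\mu(x)\delta\mu(y)}\,\mu(dx)\mu(dy).
\end{align*}
Its domain $\D(\L)$ consists of the functions
\begin{equation}\label{domain}
F(\mu)=f(\<\phi_1,\mu\>,\dots,\<\phi_m,\mu\>)
\qquad\text{and}\qquad F_{m,f}(\mu)=\<f,\mu^m\>,
\end{equation}
with $m\ge1$, $f\in C^2(\R^m)$ and $\phi_i\in C^2(\R)$. A continuous adapted $M(\R)$-valued process $X$ solves the {\it $(\L,\mu)$-martingale problem} if $X_0=\mu$ and
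\begin{equation}\label{mp}
F(X_t)-F(X_0)-\int_0^t\L F(X_s)\,ds
\end{equation}
is a martingale whenever $F\in\D(\L)$.

The model is due to Wang (1997, 1998), who took $c$ and $\sigma$ constant. The main result of Dawson et al (2001, Theorems 2.2 and 5.2) is that in the above generality the martingale problem determines a diffusion in $M(\R)$, whose moments are given by a function-valued dual. Their construction takes two limits: from branching particles to continuous densities, and from continuous to measurable densities. Both are taken over the compactified line, and stochastic convolutions are then used to exclude mass at infinity. Uniqueness is derived from a computation with the generator of the dual. He (2009, Section 2) observed that this computation has a gap, since the dual may leave the domain of $G^m$. He obtained the duality for smooth coefficients and uniformly elliptic $G^m$. Other approaches use excursions when $c\equiv0$, see Dawson and Li (2003), or a nonlinear stochastic partial differential equation for the conditional Laplace functional, see Li et al (2005).

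Our purpose is to prove the whole theorem by a shorter route, with one limit, continuous paths throughout, and no compactification or transition densities. In section 2, we solve the forward equation of $G^m$ with a source term. In section 3, this gives the conditional moments of any solution of the martingale problem. The density $\sigma$ occurs only in the source, so its regularity plays no part and the gap just mentioned does not arise. In section 4, we introduce the particle systems. Their mean measures are exactly those of the SDSM, which is why a Borel density costs no more than a continuous one. In section 5, we prove existence, uniqueness, the strong Markov property and the moment formula (Theorem \ref{main}). We also recover the continuity in $(\sigma,\mu)$ that is part of the original statement (Theorem \ref{stable}). That assertion needs a proviso when $a$ has zeros, as an example will show. The rescaled limits and catalysts of Dawson et al (2001) are separate results and are not considered.

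Several ingredients have earlier sources. The moment recursion and its use for uniqueness are those of Dawson et al (2001). Particles carrying time-changed Feller diffusions as masses appear in Dawson and Li (2003) and Dawson et al (2004), and Zhou (2007) takes weak limits of Feller masses placed at sampled positions. In those works there is no individual noise $B_i$. We handle it by splitting weights, an old Monte Carlo device. Replacing a measurable coefficient by a continuous one under control of the occupation measure is the method of Krylov (1980). Uniqueness for forward equations like ours is known through the superposition principle; see Ethier and Kurtz (1986, Section 4.9), Figalli (2008) and R\"ockner and Zhang (2010). The direct proof in section 2, which we have not seen elsewhere, uses a Hopf--Cole version of the sup-convolution from the theory of viscosity solutions; see Crandall et al (1992).

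Notation: $\|\cdot\|$ is the supremum norm, and $\gamma_\epsilon$ is the centered Gaussian density on $\R^m$ with covariance $\epsilon I$. The semigroup of $m$ particles obeying (\ref{sde}) is $(P^m_t)$. We put $G=G^1$, $P_t=P^1_t$ and $U_t=\int_0^tP_s\,ds$. For the stochastic calculus we refer to Revuz and Yor (1999).

\section{Forward equations}

In this section, we show that the forward equation of $G^m$ is solved by Duhamel's formula. The natural test function $P^m_{t-s}f$ need not be smooth, so we smooth it and control the error on one side.

Let $K=\mathrm{Lip}(c)^2+\|\rho''\|$. Since $\rho$ is even,
\[
|c(y)-c(z)|^2+\int_\R|h(u-y)-h(u-z)|^2du
=|c(y)-c(z)|^2+2[\rho(0)-\rho(y-z)]\le K|y-z|^2 .
\]
So (\ref{sde}) is an It\^o equation with Lipschitz coefficients. It has a unique strong solution $x_i(t,y)$ starting from $y$, the $m$-particle motion is Markov, and $P^m_tf=f+\int_0^tP^m_sG^mf\,ds$ for $f\in C^2(\R^m)$.

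For $y\ne z$, the quotient $q_t=[x_i(t,y)-x_i(t,z)]/(y-z)$ is a continuous martingale with $q_0=1$ and $d\<q\>_t\le Kq_t^2\,dt$. Hence $q=\exp\{N-\<N\>/2\}$, where the martingale $N=\int q^{-1}1_{\{q\ne0\}}dq$ satisfies $\<N\>_t\le Kt$. It follows that
\begin{equation}\label{flow}
q_t>0,\qquad \E q_t^2\le e^{Kt},\qquad \E\log q_t\ge-Kt/2 .
\end{equation}
In particular, $P^m_tf(x)$ is continuous in $(t,x)$ when $f\in C(\R^m)$. For such $f$ define
\[
S_\epsilon f(x)=\log\int_{\R^m}e^{f(y)}\gamma_\epsilon(x-y)\,dy .
\]
Then $S_\epsilon f\in C^2(\R^m)$, and $S_\epsilon f\to f$ boundedly and pointwise as $\epsilon\to0$.

\begin{lemma}\label{jensen}
If $f\in C(\R^m)$, $\epsilon>0$, $t\ge0$ and $\delta=\epsilon e^{Kt}$, then
\[
S_\epsilon P^m_tf\le P^m_tS_\delta f+mKt .
\]
\end{lemma}

\begin{proof}
Put $\Psi(y)=(x_1(t,y_1),\dots,x_m(t,y_m))$. Define $\Psi_n$ by interpolating each $x_i(t,\cdot)$ linearly between the points of $n^{-1}\mathbb Z$. By (\ref{flow}), the map $\Psi_n$ is a.s.\ injective, $\Psi_n(y)\to\Psi(y)$ in mean square, and the Jacobian $J_n$ of $\Psi_n$ satisfies $\E\log J_n(y)\ge-mKt/2$ for a.e.\ $y$. Fix $x$ and set
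\[
Z_n(y)=f(\Psi_n(y))-S_\delta f(\Psi(x))+\log\gamma_\delta(\Psi(x)-\Psi_n(y))+\log J_n(y).
\]
The substitution $z=\Psi_n(y)$ and the definition of $S_\delta$ give $\int e^{Z_n(y)}dy\le1$. By Jensen's inequality, $\int e^{\E Z_n(y)}dy\le1$. Since $\E|\Psi(x)-\Psi(y)|^2\le e^{Kt}|x-y|^2$, we have
\[
\E\log\gamma_\delta(\Psi(x)-\Psi(y))\ge\log\gamma_\epsilon(x-y)-mKt/2 .
\]
Therefore, for a.e.\ $y$,
\[
\liminf_{n\to\infty}\E Z_n(y)\ge P^m_tf(y)-P^m_tS_\delta f(x)+\log\gamma_\epsilon(x-y)-mKt .
\]
Fatou's lemma now gives $\exp\{S_\epsilon P^m_tf(x)-P^m_tS_\delta f(x)-mKt\}\le1$.
\end{proof}

The error $mKt$ does not vanish with $\epsilon$. It is, however, independent of $f$, and for a linear equation that suffices.

\begin{theorem}\label{forward}
Let $\nu_t$ and $\kappa_t$ be finite non-negative measures on $\R^m$, measurable in $t\ge0$ and with locally bounded masses. Suppose that
\begin{equation}\label{fp}
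\<f,\nu_t\>=\<f,\nu_0\>+\int_0^t\big[\<G^mf,\nu_s\>+\<f,\kappa_s\>\big]ds,
\qquad t\ge0,\ f\in C^2(\R^m).
\end{equation}
Then $\nu_t=\nu_0P^m_t+\int_0^t\kappa_sP^m_{t-s}\,ds$.
\end{theorem}

\begin{proof}
Fix $t>0$ and $f\in C^2(\R^m)$, and let $v_s=S_{\epsilon e^{Ks}}P^m_{t-s}f$ for $0\le s\le t$. The function $v$, its time derivative and its first two space derivatives are bounded and jointly continuous. Lemma \ref{jensen} gives $v_s\le P^m_rv_{s+r}+mKr$. Dividing by $r$ and letting $r\to0$, we get $(\partial_s+G^m)v_s\ge-mK$.

By (\ref{fp}), $\nu_s$ is weakly continuous in $s$. Summing (\ref{fp}) over finer and finer partitions of $[0,t]$ therefore extends it to the time-dependent function $v$:
\[
\<v_t,\nu_t\>-\<v_0,\nu_0\>-\int_0^t\<v_s,\kappa_s\>ds
=\int_0^t\<(\partial_s+G^m)v_s,\nu_s\>ds .
\]
Using the lower bound and letting $\epsilon\to0$, we obtain
\[
\<f,\nu_t\>-\<P^m_tf,\nu_0\>-\int_0^t\<P^m_{t-s}f,\kappa_s\>ds\ge-mK\int_0^t\<1,\nu_s\>ds .
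\]
The left side is linear in $f$, and the right side does not depend on $f$. A linear functional that is bounded below is zero.
\end{proof}

\section{Moment formulas}

In this section, we compute the moments of a solution of the martingale problem. The first estimate is stated for a wider class of processes, which will include the particle systems. For $\phi\in C^2(\R)$ put
\begin{gather*}
M_t(\phi)=\<\phi,X_t\>-\<\phi,X_0\>-\int_0^t\<G\phi,X_s\>ds,\\
\Gamma_\sigma(\phi,\mu)=\<\sigma\phi^2,\mu\>+\int_{\R^2}\rho(x-y)\phi'(x)\phi'(y)\,\mu(dx)\mu(dy).
\end{gather*}
Let $X$ be a continuous adapted $M(\R)$-valued process with non-random $\<1,X_0\>$. Let $R$ be a progressive $M(\R)$-valued process with $\<1,R_t\>\le\|c\|^2\<1,X_t\>^2$. We call $X$ a {\it $\sigma$-process with defect $R$} if each $M(\phi)$ is a local martingale with
\begin{equation}\label{qv}
d\<M(\phi)\>_t=\big[\Gamma_\sigma(\phi,X_t)+\<(\phi')^2,R_t\>\big]dt .
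\end{equation}

\begin{lemma}\label{mass}
Let $X$ be a $\sigma$-process with any defect, let $\mu=\E X_0$, and let $b\ge\|\sigma\|$. For every stopping time $\tau$ bounded by a constant $T$,
\begin{equation}\label{exp}
\E\exp\{\<1,X_\tau\>/(1+bT)\}\le e^{\<1,\mu\>}.
\end{equation}
Each moment of $\sup_{t\le T}\<1,X_t\>$ is at most $e^{\<1,\mu\>}$ times a constant depending only on its order, $b$ and $T$. Moreover, $\E X_t=\mu P_t$.
\end{lemma}

\begin{proof}
The total mass $Z_t=\<1,X_t\>$ is a local martingale with $d\<Z\>_t\le bZ_t\,dt$. By It\^o's formula, $\exp\{Z_t/(1+bt)\}$ is a positive supermartingale, which gives (\ref{exp}). Doob's inequality then bounds the moments of the supremum. Thus the $M(\phi)$ are square-integrable martingales, and Theorem \ref{forward} applies to $\nu_t=\E X_t$ and $\kappa_t=0$.
\end{proof}

For $i<j$ and $f\in B(\R^m)$, let $\Phi_{ij}f(x_1,\dots,x_{m-1})$ be $\sigma(x_{m-1})$ times the value of $f$ with $x_{m-1}$ in places $i$ and $j$, and with $x_1,\dots,x_{m-2}$ in the other places. Put $\Phi=\sum_{i<j}\Phi_{ij}$, which is zero when $m=1$. Differentiation gives
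\begin{equation}\label{poly}
\L F_{m,f}=F_{m,G^mf}+F_{m-1,\Phi f},\qquad f\in C^2(\R^m).
\end{equation}

\begin{lemma}\label{equiv}
A process with $X_0=\mu$ solves the $(\L,\mu)$-martingale problem if and only if it is a $\sigma$-process with defect zero.
\end{lemma}

\begin{proof}
For a solution, take $F=\<\phi,\cdot\>$ and $F=\<\phi,\cdot\>^2$ in (\ref{mp}) and compare with It\^o's formula. This gives (\ref{qv}) with $R=0$.

Conversely, It\^o's formula and Lemma \ref{mass} show that (\ref{mp}) is a martingale for $F$ of the first type in (\ref{domain}), and for products $F=\prod_i\<\phi_i,\cdot\>$. Given $f\in C^2(\R^m)$, choose a polynomial $p_n$ within $1/n$ of $f$ in the $C^2$ norm on $[-2n,2n]^m$. Let $\chi$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. The functions $p_n(x)\prod_i\chi(x_i/n)$ are finite sums of tensor products. They converge to $f$ boundedly and pointwise, together with two derivatives. By (\ref{poly}) and dominated convergence, (\ref{mp}) is a martingale for $F_{m,f}$.
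\end{proof}

Define kernels $H^m_t$ from $M(\R)$ to $\R^m$ recursively by
\begin{equation}\label{rec}
H^m_t(\mu,f)=\<P^m_tf,\mu^m\>+\int_0^tH^{m-1}_s(\mu,\Phi P^m_{t-s}f)\,ds,
\qquad f\in B(\R^m),
\end{equation}
the integral being absent when $m=1$. These are the dual expectations of Dawson et al (2001). Indeed, their dual $(n_t,Y_t)$ starts from $(m,f)$. While $n_t=l$, the function $Y_t$ evolves by $(P^l_t)$, and for each pair $i<j\le l$ the process jumps to $(l-1,\Phi_{ij}Y_t)$ at rate one. We have
\begin{equation}\label{dual}
H^m_t(\mu,f)=\E_{m,f}\Big[\<Y_t,\mu^{n_t}\>\exp\Big\{\frac12\int_0^tn_s(n_s-1)\,ds\Big\}\Big].
\end{equation}
To see this, condition on the first jump. The exponential weight cancels the probability of waiting, so the right side satisfies (\ref{rec}).

\begin{theorem}\label{moments}
Let $X$ solve the $(\L,\mu)$-martingale problem relative to $(\F_t)$, and let $\tau$ be a bounded stopping time. Then
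\[
\E[\<f,X^m_{\tau+t}\>\,|\,\F_\tau]=H^m_t(X_\tau,f),\qquad t\ge0,\ m\ge1,\ f\in B(\R^m).
\]
\end{theorem}

\begin{proof}
For $A\in\F_\tau$ let $\nu^m_t=\E[1_AX^m_{\tau+t}]$. By (\ref{poly}), Lemma \ref{mass} and optional stopping, $\nu^m_t$ satisfies (\ref{fp}) with $\<f,\kappa_s\>=\<\Phi f,\nu^{m-1}_s\>$. Theorem \ref{forward} gives
\[
\<f,\nu^m_t\>=\E[1_A\<P^m_tf,X_\tau^m\>]+\int_0^t\<\Phi P^m_{t-s}f,\nu^{m-1}_s\>ds,
\qquad f\in B(\R^m).
\]
By induction on $m$, this equals $\E[1_AH^m_t(X_\tau,f)]$.
\end{proof}

\section{Mass-splitting particle systems}

In this section, we construct $\sigma$-processes with small defect. Fix $\sigma\in B(\R)^+$, an integer $k\ge1$, and $\mu\in M(\R)$ with total mass $z>0$. Start with $k$ particles of mass $z/k$, placed independently with law $\mu/z$. The position $x_i$ of a particle obeys (\ref{sde}), and its mass obeys
\begin{equation}\label{feller}
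d\xi_i(t)=\sqrt{\sigma(x_i(t))\xi_i(t)}\,d\beta_i(t).
\end{equation}
At each of the times $1/k,2/k,\dots$, every particle is replaced by two particles at the same site, each with half its mass. Every particle has its own Brownian motions $B_i$ and $\beta_i$. These, the noise $W$ and the initial positions are all independent. Particles of mass zero are kept, so the number of particles is deterministic.

Equation (\ref{feller}) requires no regularity of $\sigma$. The position is found first, and $\int\sqrt{\sigma(x_i)}\,d\beta_i$ is written as a time change of a Brownian motion $\beta$, on an enlarged space if necessary. Then $\xi_i$ is the same time change of the non-negative strong solution of Feller's equation $d\zeta=\sqrt\zeta\,d\beta$. Summing over the particles present at time $t$, put
\[
X^{(k)}_t=\sum_i\xi_i(t)\delta_{x_i(t)} .
\]
For $\mu=0$ put $X^{(k)}\equiv0$.

\begin{lemma}\label{particles}
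We have $\E X^{(k)}_0=\mu$, and $X^{(k)}_0\to\mu$ in probability. The process $X^{(k)}$ is a $\sigma$-process whose defect satisfies
\[
\E\<1,R^{(k)}_t\>\le\|c\|^2(z^2+2\|\sigma\|z)/k,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
The mean of $X_0^{(k)}$ is clear, and the convergence is the law of large numbers. Splitting does not change the measure $X^{(k)}_t$, so the process is continuous. Between splittings, It\^o's formula gives
\[
dM_t(\phi)=\sum_i\phi(x_i)\,d\xi_i+\sum_i\xi_i\phi'(x_i)\,dx_i .
\]
The masses are orthogonal to each other and to the positions, and
\[
d\<x_i,x_j\>_t=[\rho(x_i-x_j)+c(x_i)^21_{\{i=j\}}]\,dt .
\]
Hence (\ref{qv}) holds with $R^{(k)}_t=\sum_i\xi_i^2c(x_i)^2\delta_{x_i}$. The mass of this measure is at most $\|c\|^2\sum_i\xi_i^2\le\|c\|^2\<1,X^{(k)}_t\>^2$.

The function $V(t)=\E\sum_i\xi_i(t)^2$ starts from $z^2/k$. By (\ref{feller}) it gains at most $\|\sigma\|z/k$ between consecutive splittings, and each splitting halves it. By induction, it is at most $(z^2+\|\sigma\|z)/k$ at the start of each interval, and so at most $(z^2+2\|\sigma\|z)/k$ at all times.
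\end{proof}

\section{Borel branching densities}

In this section, we pass to the limit. In the next two lemmas, $X^{(k)}$ is any $\sigma_k$-process with defect $R^{(k)}$, where $\sup_k\|\sigma_k\|<\infty$ and $\mu_k:=\E X^{(k)}_0\to\mu$ in $M(\R)$.

\begin{lemma}\label{tight}
The sequence $\{X^{(k)}\}$ is tight in $C([0,\infty),M(\R))$.
\end{lemma}

\begin{proof}
Fix $T>0$ and $\phi\in C^2(\R)$. By (\ref{qv}), Lemma \ref{mass} and the Burkholder--Davis--Gundy inequality,
\[
\sup_k\E|\<\phi,X^{(k)}_t\>-\<\phi,X^{(k)}_s\>|^4\le\mathrm{const}\cdot|t-s|^2,\qquad s,t\le T .
\]
So the real processes $\<\phi,X^{(k)}\>$ are tight by Kolmogorov's criterion. If $\phi\ge0$, then $\<\phi,X^{(k)}_t\>+(T-t)\|G\phi\|\<1,X^{(k)}_t\>$ is a non-negative supermartingale on $[0,T]$. Hence
\[
\eta\,\P\Big\{\sup_{t\le T}\<\phi,X^{(k)}_t\>>\eta\Big\}\le\<\phi,\mu_k\>+T\|G\phi\|\<1,\mu_k\>,
\qquad\eta>0 .
\]
Apply this to $\phi=1$ and to $\phi=\psi(\cdot/r)$, where $\psi\ge0$ is smooth, vanishes near the origin and equals one off $[-1,1]$. In the second case the right side tends to zero as $r\to\infty$, uniformly in $k$. We can therefore choose $r_0,r_1,\dots$ so that, with probability as close to one as we wish, each $X^{(k)}$ stays up to time $T$ in the compact set
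\[
\{\nu:\ \<1,\nu\>\le r_0,\ \ \nu(\{|x|>r_j\})\le1/j\ \text{ for all }j\ge1\}.
\]
This set is metrized by $\sum_j2^{-j}(1\wedge|\<\phi_j,\nu-\nu'\>|)$ for any separating sequence $\{\phi_j\}\subset C^2(\R)$. The Arzel\`a--Ascoli theorem now gives tightness, as in the criterion of Jakubowski (1986).
\end{proof}

\begin{lemma}\label{limit}
Let $\sigma\in B(\R)^+$. Suppose in addition that $X^{(k)}_0\to\mu$ in probability and that, for all $t>0$ and $g\in C(\R)$,
\begin{equation}\label{cond}
\int_0^t\E\<1,R^{(k)}_s\>ds\to0,\qquad
\<|\sigma_k-g|,\mu_kU_t\>\to\<|\sigma-g|,\mu U_t\> .
\end{equation}
Then every limit point $X$ of $\{X^{(k)}\}$ in law solves the $(\L,\mu)$-martingale problem with density $\sigma$.
\end{lemma}

\begin{proof}
Pass to a convergent subsequence. By Lemma \ref{mass}, expectations converge for every continuous functional of the path $w$ that is bounded by a polynomial in $\sup_{u\le t}\<1,w_u\>$. Regard $M(\phi)$ as a functional of the path. Let $s<t$, and let $Z$ be a continuous functional of the path up to time $s$ with $|Z|\le1$. The identity $\E[Z(M_t(\phi)-M_s(\phi))]=0$ passes to the limit. So $M(\phi)$ is a martingale for $X$ in its own filtration, and $\E X_u=\mu P_u$ by Theorem \ref{forward}.

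For $g\in B(\R)$ set
\[
D_g(w)=Z\cdot\Big[M_t(\phi)^2-M_s(\phi)^2-\int_s^t\Gamma_g(\phi,w_u)\,du\Big].
\]
By (\ref{qv}) and the identity $\E X^{(k)}_u=\mu_kP_u$,
\[
|\E D_g(X^{(k)})|\le\|\phi\|^2\<|\sigma_k-g|,\mu_kU_t\>+\|\phi'\|^2\int_0^t\E\<1,R^{(k)}_u\>du .
\]
If $g$ is continuous, so is $D_g$, and we obtain $|\E D_g(X)|\le\|\phi\|^2\<|\sigma-g|,\mu U_t\>$. The same quantity bounds $\E|D_\sigma(X)-D_g(X)|$. Since $C(\R)$ is dense in $L^1(\mu U_t)$, we conclude that $\E D_\sigma(X)=0$. Thus $X$ is a $\sigma$-process with defect zero, and Lemma \ref{equiv} applies.
\end{proof}

We can now prove the theorem of Dawson et al (2001).

\begin{theorem}\label{main}
Let $\sigma\in B(\R)^+$. For each $\mu\in M(\R)$ there is exactly one probability measure $\Q^\sigma_\mu$ on $C([0,\infty),M(\R))$ under which the coordinate process solves the $(\L,\mu)$-martingale problem. All moments of the total mass are locally bounded in time. The family $\{\Q^\sigma_\mu\}$ is strong Markov with a Borel transition semigroup $(Q_t)$. The measure $Q_t(\mu,\cdot)$ is the only probability on $M(\R)$ satisfying
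\begin{equation}\label{semigroup}
\int_{M(\R)}\<f,\nu^m\>\,Q_t(\mu,d\nu)=H^m_t(\mu,f),\qquad m\ge1,\ f\in B(\R^m),
\end{equation}
where $H^m_t$ is given by (\ref{rec}) or, equivalently, by (\ref{dual}).
\end{theorem}

\begin{proof}
The systems of Lemma \ref{particles} have $\sigma_k=\sigma$ and $\mu_k=\mu$, and their defects tend to zero, so they satisfy (\ref{cond}). Lemmas \ref{tight} and \ref{limit} give a solution, and Lemma \ref{mass} bounds its moments.

A finite measure on $M(\R)$ that integrates $e^{\lambda\<1,\nu\>}$ for some $\lambda>0$ is determined by its total mass and its moments. Indeed, for $\phi\in C(\R)^+$ the moments determine its image under $\nu\mapsto\<\phi,\nu\>$, and hence its Laplace functional. By (\ref{exp}) and Theorem \ref{moments} with $\tau=0$, all solutions starting from $\mu$ therefore have the same law $Q_t(\mu,\cdot)$ at time $t$, and (\ref{semigroup}) characterizes it. In particular, the law of the particle system $X^{(k)}_t$ converges to $Q_t(\mu,\cdot)$. That law is Borel in $\mu$, since the system is a measurable function of the noises and of its initial masses and positions. So $Q_t$ is a Borel kernel.

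Let $X$ be any solution, $\tau$ a bounded stopping time and $A\in\F_\tau$. The measures
\[
\P(A\cap\{X_{\tau+t}\in\cdot\})\qquad\text{and}\qquad\E[1_AQ_t(X_\tau,\cdot)]
\]
have the same mass, and the same moments by Theorem \ref{moments}. The first has an exponential moment by (\ref{exp}), so they are equal. For a general stopping time, apply this to $\tau\wedge n$ and $A\cap\{\tau\le n\}$ and let $n\to\infty$. Thus every solution is strong Markov with transition kernels $(Q_t)$. This yields the Chapman--Kolmogorov equation and determines the law of $X$.
\end{proof}

Dawson et al (2001) obtain the process as a limit of processes with continuous branching densities. In the present approach that convergence is a consequence.

\begin{theorem}\label{stable}
Let $\sigma_k\to\sigma$ boundedly and pointwise in $B(\R)^+$, and let $\mu_k\to\mu$ in $M(\R)$. Then $\Q^{\sigma_k}_{\mu_k}\to\Q^\sigma_\mu$ weakly in each of the following cases:
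\begin{itemize}
\item[(a)] $\mu(\{a=0\})=0$, which is automatic if $h\not\equiv0$ or if $c$ has no zeros;
\item[(b)] $\mu_k=\mu$ for all $k$;
\item[(c)] $\sigma$ is continuous and $\sigma_k\to\sigma$ locally uniformly.
\end{itemize}
In case (a), bounded convergence Lebesgue-a.e.\ suffices. In particular, $(Q_t)$ preserves bounded continuous functions if $a>0$ everywhere or if $\sigma$ is continuous.
\end{theorem}

\begin{proof}
By Lemmas \ref{tight} and \ref{limit} and uniqueness, we need only check the second condition in (\ref{cond}). Write $\pi_k=\mu_kU_t$ and $\pi=\mu U_t$. Since $U_t$ preserves $C(\R)$, we have $\pi_k\to\pi$ weakly. Cases (b) and (c) are then immediate.

For (a), let $f\ge0$ be continuous with compact support, and put $u(x)=\int|x-y|f(y)\,dy$. Then $Gu=af$ and $\|u'\|\le\int f\,dy$, so It\^o's formula gives
\[
U_t(af)(x)=\E[u(x_1(t,x))-u(x)]\le\sqrt{\|a\|t}\int_\R f(y)\,dy .
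\]
Let $\chi$ be continuous, with $0\le\chi\le1$ and compact support in $\{a>0\}$. By the last bound, the measures $\chi\pi_k$ have uniformly bounded densities. These therefore converge weakly in $L^2(\mathrm{supp}\,\chi)$ to the density of $\chi\pi$. Since $|\sigma_k-g|\to|\sigma-g|$ strongly in that space,
\[
\<\chi|\sigma_k-g|,\pi_k\>\to\<\chi|\sigma-g|,\pi\> .
\]
Each zero of $a$ is a rest point of (\ref{sde}). By the first inequality in (\ref{flow}), a particle started in $\{a>0\}$ does not reach the nearest zero on either side, so $\pi(\{a=0\})=0$. The remaining mass $\lim_k\<1-\chi,\pi_k\>=\<1-\chi,\pi\>$ can thus be made arbitrarily small.
\end{proof}

Theorem 5.2 of Dawson et al (2001) states this convergence, for continuous $\sigma_k$, with no condition on the zeros of $a$. Its proof uses a transition density for $(P_t)$, which excludes such zeros, and some condition is in fact necessary. Take $c\equiv h\equiv0$, $\sigma_k(x)=(1-k|x|)^+$ and $\mu_k=\delta_{1/k}$, so that $\sigma=1_{\{0\}}$ and $\mu=\delta_0$. Under $\Q^{\sigma_k}_{\mu_k}$ the path is constant, whereas under $\Q^\sigma_\mu$ the total mass is a non-trivial Feller diffusion. Theorem \ref{main} needs no such condition.

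\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Crandall, M.G., Ishii, H. and Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. {\it Bull. Amer. Math. Soc.} {\bf 27}, 1--67.

Dawson, D.A. and Li, Z. (2003). Construction of immigration superprocesses with dependent spatial motion from one-dimensional excursions. {\it Probab. Theory Related Fields} {\bf 127}, 37--61.

Dawson, D.A., Li, Z. and Wang, H. (2001). Superprocesses with dependent spatial motion and general branching densities. {\it Electron. J. Probab.} {\bf 6}, no.~25, 1--33. arXiv:math/0606615.

Dawson, D.A., Li, Z. and Zhou, X. (2004). Superprocesses with coalescing Brownian spatial motion as large-scale limits. {\it J. Theoret. Probab.} {\bf 17}, 673--692.

Ethier, S.N. and Kurtz, T.G. (1986). {\it Markov Processes: Characterization and Convergence}. Wiley.

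Figalli, A. (2008). Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. {\it J. Funct. Anal.} {\bf 254}, 109--153.

He, H. (2009). Discontinuous superprocesses with dependent spatial motion. {\it Stochastic Process. Appl.} {\bf 119}, 130--166. arXiv:0807.0054.

Jakubowski, A. (1986). On the Skorokhod topology. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 22}, 263--285.

Krylov, N.V. (1980). {\it Controlled Diffusion Processes}. Springer.

Li, Z., Wang, H. and Xiong, J. (2005). Conditional log-Laplace functionals of immigration superprocesses with dependent spatial motion. {\it Acta Appl. Math.} {\bf 88}, 143--175.

Revuz, D. and Yor, M. (1999). {\it Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

R\"ockner, M. and Zhang, X. (2010). Weak uniqueness of Fokker--Planck equations with degenerate and bounded coefficients. {\it C. R. Math. Acad. Sci. Paris} {\bf 348}, 435--438.

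Wang, H. (1997). State classification for a class of measure-valued branching diffusions in a Brownian medium. {\it Probab. Theory Related Fields} {\bf 109}, 39--55.

Wang, H. (1998). A class of measure-valued branching diffusions in a random medium. {\it Stochastic Anal. Appl.} {\bf 16}, 753--786.

Zhou, X. (2007). A superprocess involving both branching and coalescing. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 43}, 599--618. arXiv:math/0504222.

\endgroup

\end{document}
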